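\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\begin{center}
{\LARGE Comparison of entrances to black holes and wormholes without spherical symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Entrances to black holes and wormholes are compared with no symmetry assumed. In the bulk, an entrance is a hypersurface of flat four-dimensional space with compact horizontal sections of any shape and topology. In the brane, it is a conformally flat space with a totally geodesic throat. In both settings we prove that the Schwarzschild funnel is the steepest of all entrances with non-positive energy density and a given throat size, and that it is the only extremal one. We also prove that the massless wormhole is the least steep of the non-degenerate entrances without overhang whose Ricci tensor is nowhere negative definite. Both statements belong to a family of sharp bounds which includes the Ellis wormholes of all positive masses. These wormholes are strictly ordered by mass.
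\end{abstract}

\textbf{Keywords:} wormholes, black holes, embedding diagrams, comparison theorems.

\section{Introduction}

Our purpose is to find out whether the ordering of the funnels of black holes (BH) and wormholes (WH) survives when spherical symmetry is dropped. Novikov and Repin \cite{NR} compared three spherical entrances with equal throats: the Schwarzschild BH, the massless WH \cite{Ellis,Bronnikov,MT}, and an Ellis WH with positive mass, the last one numerically for a single mass. They described each entrance by its embedding in a flat hyperspace (the bulk) and by its radius as a function of proper distance (the brane). In both descriptions the BH was the steepest and the massless WH the least steep.

Cataldo \cite{Cataldo} has recently compared a general spherical funnel with the Schwarzschild one by integrating the radial constraint, so that the outcome is fixed by the sign of the energy density. Without symmetry, the local geometry of a throat is described in \cite{HV}. For graphs in the bulk there are Lam's formula for the total mass \cite{Lam} and, for non-negative density, the estimates of level sets by Huang and Lee \cite{HL}. We know of no earlier comparison of whole non-spherical funnels with negative density.

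The closest mathematical work is that of Tkachev \cite{Tkachev}. He averages the support functions of the sections of a $p$-minimal hypersurface and obtains a differential inequality for their mean width. The same scheme is used in Theorem~\ref{bulk}(a) below. However, $p$-minimality is an extrinsic condition tied to the vertical direction, and it does not follow from an energy condition. The new step here is the estimate (\ref{key}), which uses only the intrinsic curvature.

We set $G=c=1$ and consider a moment of time symmetry, for example a slice of a static spacetime. Let $K_1\le K_2\le K_3$ be the principal sectional curvatures of space. The eigenvalues of the Ricci tensor are their pairwise sums. The only field equation we need is the constraint for the energy density,
\[
8\pi\varepsilon=K_1+K_2+K_3 .
\]
For $\beta\ge0$ we use two conditions:
\[
\text{(A)}\quad 8\pi\varepsilon\le-\beta K_3,
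\qquad\qquad
\text{(B)}\quad 2K_2+(1+\beta)K_3\ge0 .
\]
Condition (B) holds, in particular, whenever the inequality opposite to (A) holds. For $\beta=0$, (A) says that $\varepsilon\le0$. For $\beta=1$, (B) says that the Ricci tensor is not negative definite. In a spacetime with constant redshift function, this means that at each point the null energy condition holds in at least one direction.

We show that (A) limits the depth of a funnel from above and (B) limits it from below. This is Theorem~\ref{bulk} in the bulk and Theorem~\ref{brane} in the brane. Angle brackets denote the average over the unit sphere $S^2$.

\section{Entrances in hyperspace (in the bulk)}

\paragraph{Spherical funnels.}
We begin with the objects that serve as standards of comparison. Given a throat radius $r_0$ and a continuous function $\beta(r)\ge0$ on $(0,\infty)$, put
\begin{equation}\label{model}
dl^2=\frac{dr^2}{1-y(r)}+r^2d\omega^2,\qquad
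y(r)=\exp\left(-\int_{r_0}^r\frac{1+\beta(r')}{r'}\,dr'\right).
\end{equation}
The curvatures of this metric are
\begin{equation}\label{modelK}
K_1=K_2=-\frac{(1+\beta)\,y}{2r^2},\qquad K_3=\frac{y}{r^2},
\end{equation}
so (A) and (B) both hold with equality. The height above the throat in the bulk and the proper distance from the throat are
\begin{equation}\label{ZL}
Z_\beta(r;r_0)=\int_{r_0}^r\sqrt{\frac{y}{1-y}}\,dr',\qquad
L_\beta(r;r_0)=\int_{r_0}^r\frac{dr'}{\sqrt{1-y}} .
\end{equation}
The profile $r(z)$, inverse to $Z_\beta$, satisfies $2rr''=(1+\beta)(1+r'^2)$ and $r'(0)=0$.

The Schwarzschild BH has $\beta=0$, and the massless WH has $\beta=1$:
\begin{align*}
Z_0&=2\sqrt{r_0(r-r_0)}, & L_0&=\sqrt{r(r-r_0)}+r_0\arcosh\sqrt{r/r_0},\\
Z_1&=r_0\arcosh(r/r_0), & L_1&=\sqrt{r^2-r_0^2}.
\end{align*}

The Ellis WH with mass $m$ and scalar parameter $n>m$ has the metric \cite{Ellis,NR}
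\[
dl^2=e^{E}\left[d\rho^2+(\rho^2+n^2-m^2)\,d\omega^2\right],\qquad
\frac{dE}{d\rho}=-\frac{2m}{\rho^2+n^2-m^2}.
\]
Its entrance with positive mass is the region $\rho\ge m$. Put $\mu=m/n$ and $\sigma=(\rho-m)/n$. Differentiating $r^2=(\rho^2+n^2-m^2)e^E$ brings the metric to the form (\ref{model}) with
\begin{equation}\label{ellis}
\ln\frac r{r_0}=\int_0^\sigma\frac{\sigma'\,d\sigma'}{1+2\mu\sigma'+\sigma'^2},\qquad
y=\frac{1+2\mu\sigma}{1+2\mu\sigma+\sigma^2},\qquad
\beta=\frac1{1+2\mu\sigma}.
\end{equation}

\begin{proposition}\label{order}
For fixed $r>r_0$, the height and the proper distance in the Ellis WH increase strictly with $\mu\in[0,1)$. They equal $Z_1$ and $L_1$ at $\mu=0$, and they stay below $Z_0$ and $L_0$.
\end{proposition}

\begin{proof}
The integrand in (\ref{ellis}) decreases with $\mu$, so at fixed $r/r_0>1$ the value of $\sigma$ increases. Hence $\beta(r)$ decreases strictly from $1$ and remains positive. Then $y(r)$ increases strictly and remains below $r_0/r$. Both integrands in (\ref{ZL}) increase with $y$.
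\end{proof}

\paragraph{Funnels without symmetry.}
Let $(x,z)$, with $x\in\mathbb R^3$, be Cartesian coordinates in the bulk. An \emph{entrance} is a smooth connected embedded hypersurface $M$ in the layer $0\le z<z_{\max}\le\infty$ with the following properties:
\begin{itemize}
\item its sections $\Sigma_z\subset\mathbb R^3$ are non-empty, and $M\cap\{z\le z_1\}$ is compact for each $z_1<z_{\max}$;
\item its boundary is the throat $\Sigma_0$, along which $M$ meets the hyperplane $z=0$ orthogonally.
\end{itemize}
The sections, including the throat, may be non-convex, may have handles and may consist of several pieces. The hypersurface $M$ divides the layer into two parts. We denote by $\Omega$ the part with bounded sections.

We measure a section in two ways. The first is half of its mean width,
\[
a(z)=\av{h(\cdot,z)},\qquad h(\nu,z)=\max_{x\in\Sigma_z}\nu\cdot x,\quad \nu\in S^2 .
\]
Thus $2\pi a$ is the mean length of a taut hoop around a plane projection of the section. The second is the distance $a_-(z)$ from $\Sigma_z$ to a fixed point $x_0$ inside the throat, that is, from a vertical axis to the nearest wall. We say that there is \emph{no overhang} if $a_-(z)\ge a_-(0)$ for all $z$. For a spherical funnel about this axis, $a=a_-=r$.

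\begin{theorem}\label{bulk}
Let $M$ be an entrance, and let $\beta(r)\ge0$ be continuous.

(a) Suppose that (A) holds on each section with $\beta=\beta(a(z))$. Then $a(z)$ is convex and strictly increasing, and
\begin{equation}\label{bulkA}
z\le Z_\beta\bigl(a(z);a(0)\bigr).
\end{equation}
If equality holds at one height $z_1>0$, then $M$ contains the part $0\le z\le z_1$ of the spherical funnel (\ref{model}) with $r_0=a(0)$.

(b) Suppose that there is no overhang, that $K_1<0<K_3$ everywhere, and that (B) holds at each point with $\beta=\beta(|x-x_0|)$. Then
\begin{equation}\label{bulkB}
z\ge Z_\beta\bigl(a_-(z);a_-(0)\bigr).
\end{equation}
\end{theorem}

Both bounds are attained by the funnels (\ref{model}). Taking $\beta=0$ in (a) and $\beta=1$ in (b) gives
\begin{equation}\label{extremes}
a(z)\ge a(0)+\frac{z^2}{4a(0)},\qquad\qquad
a_-(z)\le a_-(0)\cosh\frac{z}{a_-(0)} .
\end{equation}
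The first inequality requires only $\varepsilon\le0$. Taking $\beta$ from (\ref{ellis}), with $\beta=1$ for $r<r_0$, makes any massive Ellis WH the standard of comparison.

\begin{proof}[Proof of (a)]
By the Gauss equation, the $K_i$ are the pairwise products of the principal curvatures of $M$. Condition (A) therefore excludes points where all three principal curvatures are non-zero and of one sign.

\emph{Step 1: convexity.} We first recall the convex hull property \cite{Osserman}. A linear function $\nu\cdot x-pz$ on $M\cap\{z_1\le z\le z_2\}$ attains its maximum at $z=z_1$ or $z=z_2$. Otherwise, for small $\delta>0$, the function $\nu\cdot x-pz+\delta(|x|^2+z^2)$ would have a maximum at an intermediate height. There $M$ would touch a round sphere from inside, which has been excluded.

Since $p$ is arbitrary, $h(\nu,z)$ is convex in $z$. Now take a curve on $M$ that leaves the throat vertically from a point where $h(\nu,0)$ is attained. It gives $h(\nu,z)\ge h(\nu,0)-o(z)$. Together with convexity, this shows that $h(\nu,\cdot)$ is continuous and non-decreasing on $[0,z_{\max})$. So $a$ is convex, continuous and non-decreasing.

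\emph{Step 2: one section.} Fix a height $z_0>0$ which is a regular value of $z$ on $M$ and at which $a$ is twice differentiable. Almost every height has these properties, by Sard's theorem and by convexity.

Let $\mathcal U$ be the set of directions $\nu$ for which $\nu\cdot x$ has a unique and non-degenerate maximum point on the smooth surface $\Sigma_{z_0}$. This set is open, and $h(\cdot,z_0)$ is smooth on it. It has full measure. Indeed, the maximum point is unique wherever the support function is differentiable, and it is non-degenerate for almost all $\nu$ by Sard's theorem for the Gauss map.

For $\nu\in\mathcal U$ let $w(\nu)>0$ be the sum of the two radii of curvature of $\Sigma_{z_0}$ at the maximum point. Then $w=\Delta h+2h$ on $\mathcal U$, where $\Delta$ is the Laplacian on $S^2$. For any support function, the distribution $\Delta h+2h$ is a non-negative measure on $S^2$ (see \cite{Schneider}). Its total mass here is $8\pi a$. Hence
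\begin{equation}\label{w}
\av{w}\le2a(z_0),
\end{equation}
with equality only if this measure is $w\,d\nu$.

\emph{Step 3: one direction.} Fix $\nu\in\mathcal U$. Near the maximum point, $M$ is a graph $\nu\cdot x=f(\xi,z)$, where $\xi$ is the component of $x$ orthogonal to $\nu$. At this point
\[
f_\xi=0,\qquad f_z=:p(\nu),\qquad -f_{\xi\xi}=W^{-1},
\]
where $W$ is a positive definite $2\times2$ matrix with trace $w$. By the implicit function theorem, the local maximum $\tilde h(z)$ of $f(\cdot,z)$ is smooth near $z_0$. It satisfies $\tilde h(z)\le h(\nu,z)$ with equality at $z_0$, and there
\[
\tilde h'=p,\qquad \tilde h''=f_{zz}+f_{z\xi}Wf_{\xi z}.
\]
In an orthonormal frame, the second fundamental form of $M$ is $(1+p^2)^{-1/2}Q$, where
\[
Q=\begin{pmatrix}W^{-1}&b\\ b^T&d\end{pmatrix},\qquad
b=-\frac{f_{\xi z}}{\sqrt{1+p^2}},\qquad d=-\frac{f_{zz}}{1+p^2}.
\]
Put $s=b^TWb-d$, so that $\tilde h''=(1+p^2)s$ and $\det Q=-s/\det W$.

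Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $Q$. Since $W^{-1}$ is positive definite, $\lambda_2>0$. If $\lambda_1\ge0$, then $\varepsilon>0$, contrary to (A). So $\lambda_1<0$, and hence $s>0$. Condition (A) now reads $\lambda_1(\lambda_2+\lambda_3)+(1+\beta)\lambda_2\lambda_3\le0$, or
\begin{equation}\label{radii}
\frac1{\lambda_2}+\frac1{\lambda_3}\ge\frac{1+\beta}{|\lambda_1|}.
\end{equation}
Block inversion gives
\[
Q^{-1}=\begin{pmatrix}W&0\\0&0\end{pmatrix}-\frac{vv^T}{s},\qquad v=\begin{pmatrix}-Wb\\1\end{pmatrix}.
\]
The subtracted matrix is non-negative, so the two positive eigenvalues of $Q^{-1}$ do not exceed those of $W$. Thus $1/\lambda_2+1/\lambda_3\le w$. The least eigenvalue $1/\lambda_1$ does not exceed the diagonal entry $(Q^{-1})_{33}=-1/s$. Thus $1/|\lambda_1|\ge1/s$. Inserting both estimates in (\ref{radii}) gives $ws\ge1+\beta$, that is,
\begin{equation}\label{key}
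\tilde h''\ge(1+\beta)\,\frac{1+p^2}{w}.
\end{equation}

\emph{Step 4: averaging.} The number $p(\nu)$ is a subgradient of the convex function $h(\nu,\cdot)$ at $z_0$. So $p$ is bounded, and $\av p=a'(z_0)$. The symmetric second differences of $h(\nu,\cdot)$ at $z_0$ are non-negative and are not less than those of $\tilde h$. We apply Fatou's lemma with (\ref{key}), then the Cauchy--Schwarz inequality, then Jensen's inequality with (\ref{w}):
\begin{equation}\label{chain}
\frac{a''}{1+\beta}\ge\left\langle\frac{1+p^2}{w}\right\rangle
\ge\frac{\bigl\langle\sqrt{1+p^2}\,\bigr\rangle^2}{\av w}
\ge\frac{1+a'^2}{2a}.
\end{equation}
This holds at almost every height. In particular, the right derivative $a'$ is positive for $z>0$.

The function $\ln(1+a'^2)$ is non-decreasing, so its increment is at least the integral of its derivative. By (\ref{chain}), this derivative is at least $(1+\beta(a))\,a'/a$. Therefore $1+a'^2\ge1/y(a)$, with $r_0=a(0)$ in (\ref{model}). This says that $dZ_\beta(a(z))/dz\ge1$ almost everywhere, and (\ref{bulkA}) follows.

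\emph{Step 5: equality.} If equality holds at $z_1$, then $a(z)$ is the spherical profile on $[0,z_1]$. So all the inequalities in (\ref{chain}) are equalities at almost every height in this interval. At such a height, $p$ and $w$ do not depend on $\nu$, and equality holds in (\ref{w}). Thus $\Delta h+2h=2a$ on $S^2$, which gives
\[
h(\nu,z)=a(z)+\nu\cdot x_c(z).
\]
By continuity this holds on all of $[0,z_1]$. The centre $x_c$ is a Lipschitz function of $z$, since $h$ is. As $p=a'+\nu\cdot x_c'$ does not depend on $\nu$, the centre is fixed. So the convex hull of $\Sigma_z$ is the ball of radius $a(z)$ about $x_c$. Every boundary point of this ball is an extreme point of the hull, and therefore belongs to $\Sigma_z$.
\end{proof}

\begin{proof}[Proof of (b)]
We use a sliding barrier; for such arguments with curvature functions see \cite{HoLe}. Now let $\lambda_1\le\lambda_2\le\lambda_3$ be the principal curvatures of $M$ for the normal pointing into $\Omega$, with the convention that they are positive for a ball. The condition $K_1<0<K_3$ gives $\lambda_1<0<\lambda_3$ and $\lambda_2\ne0$. At the point of the throat farthest from $x_0$ we have $\lambda_2>0$. Since $M$ is connected, $\lambda_2>0$ everywhere. Hence $K_2=\lambda_1\lambda_2$ and $K_3=\lambda_2\lambda_3$, and (B) becomes
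\begin{equation}\label{Blambda}
2\lambda_1+(1+\beta)\lambda_3\ge0 .
\end{equation}

Put $x_0=0$ and $q=a_-(0)$, so that $|x|\ge q$ on $M$. Fix $\delta>0$, and let $\bar r(z)$ be the profile inverse to $Z_{\beta+\delta}(\cdot\,;q)$. Consider the function
\[
F=z-Z_{\beta+\delta}(|x|;q)
\]
on $M\cap\{z\le z_1\}$, and let $C$ be its maximum. Since $F=0$ at the nearest point of the throat, $C\ge0$.

Suppose that the maximum is attained at a point $P$ with $z(P)<z_1$. Then $z(P)\ge C$. For heights from $C$ to slightly above $z(P)$, the solid funnel $|x|<\bar r(z-C)$ does not meet $M$. It contains a part of the axis, so it lies in $\Omega$. The point $P$ lies on its wall.

The wall is tangent to $M$ at $P$. This is clear if $z(P)>C$. If $z(P)=C$, then $|x|$ takes its least value $q$ at $P$, and both hypersurfaces are tangent to the cylinder $|x|=q$. For $C=0$ this uses the orthogonality at the throat.

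It follows that the second fundamental form of $M$ at $P$ does not exceed that of the wall. When $z(P)=C$ we obtain this on a half-space of tangent vectors, which is enough for quadratic forms. The principal curvatures of the wall are $-(1+\beta+\delta)k/2$, $k$, $k$, with $k>0$ and $\beta=\beta(|x(P)|)$. Hence
\[
2\lambda_1+(1+\beta)\lambda_3\le-\delta k<0,
\]
which contradicts (\ref{Blambda}).

So the maximum is attained at height $z_1$, and $z_1-Z_{\beta+\delta}(a_-(z_1);q)=C\ge0$. Letting $\delta\to0$ gives (\ref{bulkB}).
\end{proof}

\paragraph{Examples and consequences.}
Every smooth convex surface of positive curvature is the throat of an entrance with $\varepsilon\le0$. Let $R_1\le R_2$ be its radii of curvature, and put $w_0=\min(R_1+R_2)$. Take for $\Sigma_z$ the outer parallel surface at distance $\phi=z^2/(2w_0)$. Up to a common positive factor, the principal curvatures of $M$ are
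\[
\frac1{R_1+\phi},\qquad \frac1{R_2+\phi},\qquad -\frac1{w_0+2\phi}.
\]
They satisfy (\ref{radii}) with $\beta=0$. If $R_1\le w_0$ everywhere, they also satisfy (\ref{Blambda}) with $\beta=1$, and both bounds (\ref{extremes}) apply.

Suppose that an entrance with $\varepsilon\le0$ has mass $m>0$, in the sense that $z^2/(8|x|)\to m$ on $M$ as $z\to\infty$. Since $a(z)\le\max_{\Sigma_z}|x|$, the first bound in (\ref{extremes}) gives
\begin{equation}\label{hoop}
4\pi m\le2\pi a(0).
\end{equation}
So the mean hoop around the throat is never shorter than the circumference of a BH of the same mass. For graphs with a convex throat, (\ref{hoop}) also follows from the mass formula of \cite{Lam}.

In part (a), orthogonality at the throat served only to show that $a'(0)\ge0$. For a two-sided WH with compact sections, the conclusion therefore holds in both directions from a height at which $a$ is least. No assumption about the throat is then needed.

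Part (a) also extends to spaces of dimension $N\ge3$ with non-positive scalar curvature in $\mathbb R^{N+1}$. In place of (\ref{w}) we have $\av w\le(N-1)a$. Let $e_1,e_2$ be the first two elementary symmetric functions of $\lambda_2,\dots,\lambda_N$. The curvature condition and Newton's inequalities replace (\ref{radii}) by
\[
|\lambda_1|\ge\frac{e_2}{e_1}\ge\frac{(N-1)(N-2)}{2\sum_{i\ge2}\lambda_i^{-1}} .
\]
The other steps are unchanged and give $2aa''\ge(N-2)(1+a'^2)$. The corresponding equation defines the $N$-dimensional Schwarzschild funnel.

\section{Entrances in the brane}

We now give up the embedding and use only distances and areas measured inside the space. Consider the metrics
\begin{equation}\label{conf}
dl^2=e^{2u(t,\omega)}\left(dt^2+d\omega^2\right),\qquad 0\le t<t_{\max},\qquad u_t(0,\omega)=0,
\end{equation}
where $u$ is an arbitrary smooth function of three variables. With $t=\ln|x|$, these are the conformally flat metrics outside a ball whose boundary is a minimal, and hence totally geodesic, surface. All the spherical entrances (\ref{model}) have this form.

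Let $S_t$ be the surface $t=\mathrm{const}$, and let $l(t)$ be its distance from the throat $S_0$. As in the bulk, we use two measures of size:
\[
r(t)=\av{e^{2u}}^{1/2},\qquad r_-(t)=\min_{S_t}e^u .
\]
The area of $S_t$ is $4\pi r^2$. The number $r_-$ is the largest radius of a round sphere onto which $S_t$ is projected radially without stretching.

\begin{theorem}\label{brane}
Let the metric have the form (\ref{conf}), and let $\beta(r)\ge0$ be continuous.

(a) Suppose that $\beta\le3$ and that (A) holds on each $S_t$ with $\beta=\beta(r(t))$. Then $r(t)$ is strictly increasing, and
\begin{equation}\label{braneA}
l(t)\le L_\beta\bigl(r(t);r(0)\bigr).
\end{equation}
If equality holds at one $t_1>0$, then the region $0\le t\le t_1$ has the spherical metric (\ref{model}).

(b) Suppose that $r_-(t)\ge r_-(0)$ for all $t$, and that (B) holds at each point with $\beta=\beta(e^u)$. Then
\begin{equation}\label{braneB}
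l(t)\ge L_\beta\bigl(r_-(t);r_-(0)\bigr).
\end{equation}
\end{theorem}

In particular, if $\varepsilon\le0$, then $S_t$ is no farther from the throat than the sphere of the same area in the Schwarzschild space with the same throat area. For $\beta=1$, (\ref{braneB}) reads $r_-^2\le r_-(0)^2+l^2$, with equality for the massless WH.

\begin{proof}[Proof of (a)]
The argument adapts the classical convexity of integral means of subharmonic functions. Let $\nabla$ and $\Delta$ act on $S^2$, and let $K_T$ be the sectional curvature of the plane tangent to $S_t$. For the metric (\ref{conf}),
\begin{align*}
8\pi\varepsilon&=e^{-2u}\left(1-2u_{tt}-u_t^2-2\Delta u-|\nabla u|^2\right),\\
K_T&=e^{-2u}\left(1-u_t^2-\Delta u\right).
\end{align*}
Since $K_T\le K_3$ and $\beta\ge0$, condition (A) implies $8\pi\varepsilon+\beta K_T\le0$, that is,
\begin{equation}\label{utt}
2u_{tt}\ge(1+\beta)(1-u_t^2)-(2+\beta)\Delta u-|\nabla u|^2 .
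\end{equation}
Write $[\psi]=\av{\psi e^{2u}}/r^2$ for the average over the area of $S_t$. Put $U=\ln r$ and $V=[u_t^2]-[u_t]^2\ge0$. Differentiation in $t$ and integration by parts give
\[
U'=[u_t],\qquad U''=[u_{tt}]+2V,\qquad [\Delta u]=-2\bigl[|\nabla u|^2\bigr].
\]
Averaging (\ref{utt}) therefore gives
\begin{equation}\label{U}
2U''\ge(1+\beta)(1-U'^2)+(3-\beta)V+(3+2\beta)\bigl[|\nabla u|^2\bigr].
\end{equation}
The last two terms are non-negative. We have $U'(0)=0$, and $U''>0$ wherever $U'=0$. So $U'>0$ for $t>0$.

By (\ref{U}), the function $\eta=1-U'^2$ satisfies $\eta'\le-(1+\beta)U'\eta$. The function $y(r(t))$, with $r_0=r(0)$, satisfies the same relation with equality. Both equal $1$ at $t=0$. Hence $\eta\le y$, or $U'\ge\sqrt{1-y}$, and so $dL_\beta(r(t))/dt\ge r$.

The distance $l$ does not exceed the mean length of the lines $\omega=\mathrm{const}$. Thus
\[
l(t_1)\le\int_0^{t_1}\av{e^u}\,dt\le\int_0^{t_1}r\,dt\le L_\beta\bigl(r(t_1);r(0)\bigr).
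\]
Equality forces $\av{e^u}^2=\av{e^{2u}}$ and $U'=\sqrt{1-y}$ on $[0,t_1]$. The first relation says that $u$ depends only on $t$. The second then gives (\ref{model}).
\end{proof}

\begin{proof}[Proof of (b)]
The $K_i$ are the pairwise sums of the eigenvalues of the Schouten tensor. For the metric (\ref{conf}) this tensor is
\[
P_0-\mathrm{Hess}\,u+du\otimes du-\tfrac12|du|^2g_0 ,
\]
where $P_0$, the Hessian and the norm refer to $g_0=dt^2+d\omega^2$. Suppose that $u$ and $\bar u$ have the same value and gradient at a point, and that $u\ge\bar u$ in a half-neighbourhood of it. Then $\mathrm{Hess}\,u\ge\mathrm{Hess}\,\bar u$ there, so $K_i(u)\le K_i(\bar u)$ for each $i$.

Put $q=r_-(0)$, so that $e^u\ge q$ everywhere. The spherical metric (\ref{model}) with $r_0=q$ has the form (\ref{conf}) with $e^u=\bar r_\beta(t)$, where $\bar r_\beta$ is inverse to
\[
T_\beta(r)=\int_q^r\frac{dr'}{r'\sqrt{1-y}} .
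\]
Fix $\delta>0$, and let $C\ge0$ be the maximum of $t-T_{\beta+\delta}(e^u)$ over the region $t\le t_1$.

Suppose that it is attained at a point with $t<t_1$. At this point $t\ge C$. On $C\le t\le t_1$ we have $u\ge\bar u:=\ln\bar r_{\beta+\delta}(t-C)$, with equality at the point. The gradients agree there. This is clear if $t>C$. If $t=C$, both gradients vanish, because $u$ takes its least value and $u_t=0$ on the throat. Applying (\ref{modelK}) to $\bar u$, we obtain
\[
2K_2+(1+\beta)K_3\le-\delta K_3(\bar u)<0,
\]
contrary to (B).

So the maximum is attained on $S_{t_1}$ for every $t_1$. Letting $\delta\to0$, we find that $t-T_\beta(r_-(t))$ is non-decreasing. It vanishes at $t=0$.

Put $\tau=T_\beta(r_-(t_1))$, so that $\tau\le t_1$. The monotonicity gives $r_-(t)\ge\bar r_\beta(t-t_1+\tau)$ for $t_1-\tau\le t\le t_1$. Every path from $S_0$ to $S_{t_1}$ crosses all the intermediate surfaces. Hence
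\[
l(t_1)\ge\int_0^{t_1}r_-\,dt\ge\int_0^\tau\bar r_\beta\,dt=L_\beta\bigl(r_-(t_1);q\bigr).\qedhere
\]
\end{proof}

Some assumption such as embeddability or conformal flatness is necessary. This follows from a theorem of Lohkamp \cite{Lohkamp}, which we state for dimension three. Let $R$ be the scalar curvature, and let $R_*$ be a smooth function with $R_*<R$ on an open set and $R_*=R$ outside it. Then the metric can be changed, in an arbitrarily small neighbourhood of this set and by an arbitrarily small amount in the $C^0$ norm, so that its scalar curvature is at most $R_*$.

Take a spherical entrance which coincides with the massless WH near its throat, of radius $q$, and also far away. Let it contain, in between, a tube of length $\Lambda$ and radius at most $2q$. Its scalar curvature is negative outside a compact shell. We may therefore apply the theorem to a slightly larger shell, with $R_*<0$ everywhere. The new entrance has $\varepsilon<0$ everywhere, the same throat and the same far region. Yet its throat is enclosed by a surface of area at most $4\pi(3q)^2$ at a distance of at least $\Lambda/2$, and $\Lambda$ is arbitrary. So for a general three-geometry the sign of the energy density does not limit the depth of the funnel.

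\section{Conclusion}

The ordering found in \cite{NR} for three spherical metrics holds for two classes of entrances with no symmetry, each depending on a function of three variables. In the bulk and in the brane alike, non-positive energy density makes the funnel open at least as fast as the Schwarzschild one, and equality at a single level singles out the Schwarzschild geometry. If the Ricci tensor is nowhere negative definite, and the other hypotheses of part (b) of the theorems hold, the nearest wall recedes no faster than in the massless WH. This second bound concerns the smallest size of a section and makes no claim about its mean size. The massive Ellis wormholes lie between the two extremes in the order of their masses, and each of them is the sharp standard for its own curvature condition.

\end{document}
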